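\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\def \de {\partial}
\def \O {\Omega}
\def \la {\langle}
\def \ra {\rangle}
\def \R {\mathbb{R}}
\def \C {\mathbb{C}}
\def \H {\mathbb{H}}
\def \LH {\Delta_{\H}}
\def \Fa {F_{\alpha}}
\def \a {\alpha}
\def \om {\omega}
\def \Ax {\mathcal{A}}
\def \En {\mathcal{E}}
\def \sD {\mathsf{D}}
\def \sN {\mathsf{N}}
\def \sy {\mathsf{y}}
\def \bn {\mathbf{n}}
\def \re {\operatorname{Re}}
\def \im {\operatorname{Im}}
\newcommand{\Hn}{{\mathbb{H}^n}}

\begin{document}

\title{Overdetermined problems in the Heisenberg group:\\ rigidity without symmetry in $\H^1$,\\ and counterexamples in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

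{\noindent\bf Abstract} {\small We study the family of Serrin-type problems, indexed by $\a\in(0,4]$, which Martino and Tralli proposed as a characterization of the gauge balls in $\Hn$. In $\H^1$ we prove the characterization for every $\a\in(0,4]$ with no symmetry assumption, for solutions smooth up to the boundary in domains meeting the vertical axis. The main tool is a unique continuation theorem at a characteristic boundary point. For every even $n$ we show by explicit examples that the same statement fails when $\a=4$, which answers a question of Garofalo and Vassilev in the negative. For cylindrically symmetric domains we obtain the whole range $\a\in(0,4]$ in every dimension.}

\section{Introduction}

\noindent This paper concerns the shape of the bounded domains $\O\subset\R^{2n+1}$ in which one can solve
\begin{equation}\label{model}
\begin{cases}
\LH u=(2n+2)\,|D_H\rho|^2 &\text{in }\O,\\
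u=0 &\text{on }\de\O,\\
|D_Hu|=c\,|D_H\rho| &\text{on }\de\O,
\end{cases}
\end{equation}
for some constant $c>0$. Martino and Tralli \cite{MT} introduced \eqref{model} as the counterpart in the Heisenberg group of Serrin's torsion problem \cite{Se}. We first fix the notation and state the results; the origin of the problem is recalled in Subsection \ref{motiv}.

\vskip 0.4cm

\noindent We write $\xi=(x,t)\in\R^{2n}\times\R$ and identify $x$ with $z\in\C^n$, where $z_j=x_j+ix_{n+j}$. Let $J$ be multiplication by $i$. The Heisenberg group $\Hn$ is $\R^{2n+1}$ with the law $(x,t)\circ(x',t')=(x+x',t+t'+2\la Jx,x'\ra)$. Homogeneity refers to the dilations $(x,t)\mapsto(Rx,R^2t)$, and $Q=2n+2$. We set
$$
X_j=\de_{x_j}+2(Jx)_j\de_t,\qquad D_Hu=(X_1u,\dots,X_{2n}u),\qquad \Theta=\la Jx,\nabla_x\ra,
$$
so that $\Theta$ generates the rotations $z\mapsto e^{i\theta}z$. The subLaplacian is
$$
\LH=\sum_{j=1}^{2n}X_j^2=\Delta_x+4|x|^2\de_t^2+4\Theta\de_t .
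$$
The gauge is $\rho=(|x|^4+t^2)^{1/4}$, and the gauge balls are $B_R(\xi_0)=\{\rho(\xi_0^{-1}\circ\xi)<R\}$. A multiple of $\rho^{2-Q}$ is the fundamental solution of $\LH$ \cite{Fo}; in particular $\LH$-harmonic functions are real-analytic. Throughout,
$$
\sigma=|x|^2,\qquad r=\rho^2,\qquad \Ax=\{x=0\},\qquad \Fa=|x|^2\rho^{\a-4}.
$$
Since $|D_H\rho|=|x|/\rho$, problem \eqref{model} is the case $\a=2$ of
\begin{equation}\label{overdet}
\begin{cases}
\LH u=(Q+\a-2)\Fa &\text{in }\O,\\
u=0 &\text{on }\de\O,\\
|D_Hu|=c\,\Fa^{1/2} &\text{on }\de\O.
\end{cases}
\end{equation}
The function $(\rho^\a-c^2)/\a$ solves \eqref{overdet} in $B_R(0)$ with $R=c^{2/\a}$. When $\a=4$, this solution can be translated along the axis $\Ax$.

\vskip 0.4cm

\noindent The converse was proved in \cite[Theorem 1.1]{MT} for cylindrically symmetric (that is, $U(n)$-invariant) domains, with $\a\in(2,4]$ if $n=1$ and $\a\in(\frac34,4]$ if $n\ge2$. Smaller values of $\a$, including \eqref{model} in $\H^1$, were treated there under an extra hypothesis on an auxiliary function. Domains in $\H^2$ with toric symmetry are the subject of \cite[Theorem 1.2]{MT}. Garofalo and Vassilev \cite[Problem 1]{GV} asked whether the case $\a=4$, and its $p$-Laplace analogue, characterizes gauge balls in groups of Heisenberg type, and they proved this for partially symmetric domains in a class of such groups. Partial symmetry is also assumed in the recent work \cite{DGGSV} on the exterior Bernoulli problem. For the related equation of prescribed horizontal mean curvature there is a result in $\H^1$ without symmetry \cite{GMT}, but we know of none for \eqref{overdet}. Our main result is the following.

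\begin{theorem}\label{T1}
Fix $n=1$, $\a\in(0,4]$ and $c>0$. Let $u$ solve \eqref{overdet} in $\O\subset\H^1$ in the sense of Section \ref{sec2}, and suppose that $\overline\O$ meets $\Ax$. Then $\O$ is a gauge ball of radius $c^{2/\a}$. Its center is the origin if $\a<4$, and lies on $\Ax$ if $\a=4$.
\end{theorem}

The assumptions in Section \ref{sec2} are weaker than those of \cite{MT}, where moreover $0\in\O$ is a standing hypothesis for $\a<4$. As in \cite{MT}, they include the smoothness of $u$ up to the boundary.

\vskip 0.4cm

\noindent Higher dimensions behave differently. For even $n$ write $z=(z',z'')\in\C^{n/2}\times\C^{n/2}$, and define
$$
\Pi(x)=\big(|z'|^2-|z''|^2,\ 2\re(z'\cdot\overline{z''}),\ 2\im(z'\cdot\overline{z''})\big)\in\R^3 .
$$
For $a\in\R^3$ let
\begin{equation}\label{ua}
u_a=\tfrac14\big(|x|^4+t^2-2\,a\cdot\Pi(x)+|a|^2-c^2\big),\qquad \O_a=\{u_a<0\}.
\end{equation}

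\begin{theorem}\label{T2}
Fix an even $n$, $\a=4$ and $c>0$. If $|a|\notin\{0,c\}$, then $\O_a$ is a smooth bounded connected domain, $u_a$ solves \eqref{overdet} in $\O_a$, and $\O_a$ is not a gauge ball. If $|a|<c$ it contains the origin. If $|a|>c$ its closure misses $\Ax$ and its boundary has no characteristic points.
\end{theorem}

Thus \cite[Problem 1]{GV} has a negative answer for $p=2$ in $\H^2$, even among small perturbations of a gauge ball. The examples also call for a correction to the case $\a=4$ of \cite[Theorem 1.2]{MT}, as stated in the arXiv version. Indeed, for $n=2$ and $a=(a_1,0,0)$ with $a_1>c$, the domain $\O_a$ is toric symmetric and satisfies all the hypotheses there. These solutions are lost in the last step of the proof of \cite[Theorem 4.4]{MT}.

For even $n$, we call $\O$ \emph{diagonally symmetric} if it is invariant under $(z',z'',t)\mapsto(Az',Az'',t)$ for all $A\in U(n/2)$. In $\H^2$ this only means invariance under $z\mapsto e^{i\theta}z$, which is weaker than toric symmetry.

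\begin{theorem}\label{T3}
Fix $n\ge1$, $\a\in(0,4]$ and $c>0$. Let $u$ solve \eqref{overdet} in $\O$ in the sense of Section \ref{sec2}. Suppose that $\O$ is cylindrically symmetric, or that $n$ is even and $\O$ is diagonally symmetric.
\begin{itemize}
\item[(i)] If $\a<4$, then $\O=B_R(0)$ with $R=c^{2/\a}$.
\item[(ii)] If $\a=4$, then up to a translation along $\Ax$ we have $\O=B_{\sqrt c}(0)$ in the cylindrical case, and $\O=\O_a$ with $|a|\ne c$ in the diagonal case.
\end{itemize}
\end{theorem}

Theorem \ref{T3} is proved by Weinberger's method \cite{We}, with the P-function and the integral identity of \cite{MT}. The restrictions on $\a$ disappear once the P-function is written in terms of the harmonic function $u-\rho^\a/\a$. We compute it through a Euclidean lifting, which is that of \cite{GV} in the cylindrical case and the Hopf (or Kustaanheimo--Stiefel) map in $\H^2$.

To prove Theorem \ref{T1} we show that the symmetry is forced by what happens near a single point of $\de\O\cap\Ax$. The function $f=\Theta u$ is harmonic, satisfies a Robin condition, and turns out to vanish to infinite order at that point. The difficulty is to deduce that $f\equiv0$. Unique continuation can fail for perturbations of $\LH$ \cite{Ba}, and the frequency and Carleman methods of \cite{GL,AK} require a bound on the so-called discrepancy, which we do not have. We prove instead a Carleman estimate which involves only boundary values and is uniform in the angular frequency. It shows that the Cauchy data of $f$ decay like $\exp(-C^{-1}\sigma^{-3/2})$, which is fast enough for a Phragm\'en--Lindel\"of argument.

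\vskip 0.4cm

\noindent Section \ref{sec2} contains the assumptions and the integral identity, and Section \ref{sec3} treats the P-function. The Carleman estimate is proved in Section \ref{sec4} and applied in Section \ref{sec5}. In Section \ref{sec6} we prove the three theorems, together with a result in $\H^2$ in which analyticity at one point replaces symmetry.

\subsection{Motivations and open questions}\label{motiv}

On a gauge ball, the value of a harmonic function at the center equals both a weighted solid average and a weighted surface average. As explained in \cite{MT,Tr}, problem \eqref{model} arises when one asks on which other domains these two averages agree. Theorem \ref{T1} settles \eqref{model} in $\H^1$ in the class of competitors of \cite{MT}.

We do not settle the case $n\ge2$, $\a<4$ without symmetry, nor the case of odd $n\ge3$ with $\a=4$. In $\H^1$ our proof says nothing about non-symmetric domains which stay away from $\Ax$, and it relies on the smoothness of $u$ at a characteristic point.

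\section{Preliminaries: assumptions and an integral identity}\label{sec2}

Let $\a>0$. We always assume that $\O$ is bounded, open and connected, with $C^\infty$ boundary, and that $0\notin\de\O$ if $\a\ne4$. A \emph{solution} of \eqref{overdet} is a function $u\in C(\overline\O)$ which is $C^\infty$ up to the boundary near $\de\O$, and which satisfies the equation in the sense of distributions and the boundary conditions pointwise. No tangent gauge balls are required.

The function $\rho^\a/\a$ solves the equation in the sense of distributions in all of $\Hn$. By hypoellipticity,
\begin{equation}\label{defh}
h=u-\frac{\rho^\a}{\a}\qquad\text{belongs to $C^\infty(\overline\O)$ and satisfies}\qquad\LH h=0 .
\end{equation}
By the maximum principles for $\LH$ (see \cite{BLU}), $u<0$ in $\O$ and $u$ is determined by $\O$. In particular $u$ inherits every unitary symmetry of $\O$. We write $D$ for the Euclidean gradient, and recall that a boundary point is characteristic if all the $X_j$ are tangent to $\de\O$ there.

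\begin{lemma}\label{Lchar}
We have $Du\ne0$ on $\de\O$, and the characteristic set of $\de\O$ is $\de\O\cap\Ax$.
\end{lemma}
\begin{proof}
Let $d$ be a defining function, negative in $\O$, and write $u=\ell d$ near $\de\O$ with $\ell\ge0$ smooth. Then $\ell\,|D_Hd|=c\Fa^{1/2}$ on $\de\O$, so both factors are positive off $\Ax$. Let $\xi_0\in\de\O\cap\Ax$. If $\ell(\xi_0)=0$, then $\ell=O(|\xi-\xi_0|^2)$ on $\de\O$, and hence $|x|=O(|\xi-\xi_0|^2)$ on $\de\O$. This is impossible for a hypersurface. So $\ell(\xi_0)>0$ and $D_Hd(\xi_0)=0$.
\end{proof}

Following \cite{MT}, we define in $\overline\O\smallsetminus\Ax$ the function
$$
v=\frac{|D_Hu|^2}{\Fa}-\a u ,
$$
which equals $c^2$ on $\de\O\smallsetminus\Ax$. The next identity is equivalent to \cite[Lemma 2.1]{MT}. We include a proof because our assumptions are weaker. Let $Z=\la x,\nabla_x\ra+2t\de_t$.

\begin{lemma}\label{Lpoh}
We have $\int_\O(v-c^2)\Fa\,d\xi=0$.
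\end{lemma}
\begin{proof}
Put $q=Q+\a-2$, so that $\operatorname{div}(\Fa Z)=q\Fa$. The origin does not contribute to the integrations by parts below, since $\Fa\le\rho^{\a-2}$ and $|D_Hu|\le C(1+\rho^{\a-1})$. The function $Zu-\a u=Zh-\a h$ is smooth and harmonic. With $\nu=Du/|Du|$, Green's formula gives
$$
q\int_\O(Zu-\a u)\Fa=\int_{\de\O}Zu\,\frac{|D_Hu|^2}{|Du|}\,dS=c^2\int_{\de\O}\Fa\,Z\cdot\nu\,dS=c^2q\int_\O\Fa .
$$
Moreover $\int_\O\Fa Zu=-q\int_\O\Fa u=\int_\O|D_Hu|^2$. The claim follows.
\end{proof}

\section{The P-function for domains with partial symmetries}\label{sec3}

\begin{lemma}\label{LP}
Under the hypotheses of Theorem \ref{T3} we have $v\equiv c^2$. If $\a<4$, then $h$ is constant. If $\a=4$, then $h$ is an affine function of $t$ in the cylindrical case, and of $(\Pi,t)$ in the diagonal case.
\end{lemma}
\begin{proof}
In both cases $\Theta h=0$. Since $D_H(\rho^\a/\a)=\rho^{\a-4}(\sigma x+tJx)$, we obtain
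\begin{equation}\label{vh}
v=(2Zh-\a h)+\rho^{4-\a}\,\frac{|D_Hh|^2}{\sigma}.
\end{equation}
The first term is smooth and harmonic. The function $h$ has a smooth extension which is even in $x$, so $|D_Hh|\le C|x|$. Hence $v$ is bounded.

Let $N=n+2$ and let $(y,t)$ denote a point of $\R^{n+1}\times\R=\R^N$. We write $h(x,t)=H(y,t)$, where $|y|=\sigma$ and, in the diagonal case, also $(y_1,y_2,y_3)=\Pi(x)$. In the latter case $\sigma$ and $\Pi$ determine the Gram matrix of $z',z''$, and therefore the orbit of $x$. The function $H$ is smooth at the points corresponding to a dense open subset of $\O$: we remove $\Ax$ and, in the diagonal case with $n\ge4$, the set where $z',z''$ are linearly dependent. We have
\begin{gather*}
|\nabla_x\sigma|^2=4\sigma,\qquad\la\nabla_x\sigma,\nabla_x\Pi_i\ra=4\Pi_i,\qquad\la\nabla_x\Pi_i,\nabla_x\Pi_j\ra=4\sigma\delta_{ij},\\
\Delta_x\sigma=4n,\qquad\Delta_x\Pi_i=0 .
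\end{gather*}
These are $4\sigma$ times the corresponding quantities for $|y|$ and $y_i$ in $\R^{n+1}$. So, on invariant functions, $\LH=4\sigma\Delta_{\R^N}$ and $|D_H\cdot|^2=4\sigma|\nabla\cdot|^2$, while $|(y,t)|=r$. Thus $\Delta H=0$, and the last term of \eqref{vh} is $4r^p|\nabla H|^2$ with $p=2-\a/2\in[0,2)$.

A trace-free symmetric $N\times N$ matrix $M$ has operator norm at most $\sqrt{(N-1)/N}\,|M|$. Therefore
\begin{align}
\frac{\LH v}{16\sigma r^p}&=2|\nabla^2H|^2+\frac{4p}{r}\nabla^2H(\nabla r,\nabla H)+p(p+N-2)\frac{|\nabla H|^2}{r^2}\label{boch}\\
&\ge\Big(p(p+N-2)-2p^2\,\frac{N-1}{N}\Big)\frac{|\nabla H|^2}{r^2}=\frac{p(N-2)(N-p)}{N}\,\frac{|\nabla H|^2}{r^2}.\notag
\end{align}
By continuity, $\LH v\ge0$ in $\O\smallsetminus\Ax$.

Let $\Phi=|x|^{2-2n}$ if $n\ge2$, and $\Phi=\log(C/|x|)$ with $C$ large if $n=1$. Then $\Phi$ is positive and harmonic in $\O\smallsetminus\Ax$, and it tends to $+\infty$ at $\Ax$. The weak maximum principle gives $v-\epsilon\Phi\le c^2$ for every $\epsilon>0$. Hence $v\le c^2$, and $v\equiv c^2$ by Lemma \ref{Lpoh}.

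Now \eqref{boch} gives $\nabla H=0$ if $p>0$, and $\nabla^2H=0$ if $p=0$. The invariances of $H$ yield the stated form of $h$ on an open set, and analyticity extends it to $\O$.
\end{proof}

\section{A Carleman estimate for boundary values in $\H^1$}\label{sec4}

In this section $n=1$. With $z=\sqrt\sigma e^{i\theta}$ and $Y=\de_t+\frac1{2\sigma}\de_\theta$, we have off the axis
\begin{equation}\label{cyl}
\LH=4\sigma\big(\de_\sigma^2+\sigma^{-1}\de_\sigma+Y^2\big),\qquad|D_Hf|^2=4\sigma\big(f_\sigma^2+(Yf)^2\big).
\end{equation}
We introduce coordinates $(s,\om,\psi)$ by
$$
\sigma=r\cos\om,\qquad t=r\sin\om,\qquad r=e^{-s},\qquad\psi=\theta-\om/2,
$$
and we put $X=\de_s-\frac12\tan\om\,\de_\psi$. Then \eqref{cyl} becomes
\begin{equation}\label{polar}
\begin{aligned}
\LH f&=4\sigma r^{-5/2}\big(\de_\om^2-\tan\om\,\de_\om+X^2-\tfrac14\big)(r^{1/2}f),\\
|D_Hf|^2&=4\sigma r^{-2}\big(f_\om^2+(Xf)^2\big).
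\end{aligned}
\end{equation}
Fix an integer $m\ge1$ and let $\mu=m/2$. On the Fourier mode $e^{im\psi}$, the field $X$ and the operator in \eqref{polar} act as
$$
\nabla_\mu=\de_s-i\mu\tan\om,\qquad\mathcal L_\mu=\de_\om^2-\tan\om\,\de_\om+\nabla_\mu^2-\tfrac14 .
$$
Constants are independent of $m$ unless they carry the index $m$. For $\lambda\in\R$ and a complex-valued function $g$ on $(0,\pi/2)$, define
$$
\En_\lambda(g)=\int_0^{\pi/2}\Big(|g'|^2+(\lambda+\mu\tan\om)^2|g|^2+\tfrac14|g|^2\Big)\cos\om\,d\om .
$$

\begin{lemma}\label{Lcoer}
We have
$$
|g(0)|^2+\int_0^{\pi/2}\big(|\lambda|+\mu\sec^2\om\big)|g|^2\cos\om\,d\om\le C\,\En_\lambda(g).
$$
\end{lemma}
\begin{proof}
If $\En_\lambda(g)<\infty$ then $\int|g|^2\sec\om\,d\om<\infty$, so by a cutoff we may assume that $g$ vanishes near $\pi/2$. Put $p=\lambda+\mu\tan\om$. We first show that
$$(1+|\lambda|)|g(0)|^2\le C\En_\lambda(g).$$
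For $|\lambda|\le1$ this is the usual trace inequality. For $|\lambda|>1$, the set $\{|p|<|\lambda|/4\}$ is either empty or an interval $(\om_1,\om_2)$ with $\om_1\ge\frac35\om_2$, by the concavity of $\arctan$. So $|p|\ge|\lambda|/4$ on at least three fifths of $I=[0,1/(2|\lambda|)]$. It suffices to average $|g(0)|^2\le2|g(\om)|^2+2|I|\int_I|g'|^2$ over that part of $I$.

Next, integrating the derivative of $p|g|^2\cos\om$ gives
$$
\int(\mu\sec^2\om-p\tan\om)|g|^2\cos\om=-\lambda|g(0)|^2-2\re\int p\,g'\bar g\cos\om\le C\En_\lambda(g).
$$
We conclude by using $|p\tan\om|\le p^2+\frac\mu2\sec^2\om$ and $|\lambda|\le1+p^2+\mu\sec^2\om$.
\end{proof}

For $l\in\C$, the function $e^{-ls}g(\om)$ is annihilated by $\mathcal L_\mu$ if and only if
\begin{equation}\label{ode}
g''-\tan\om\,g'+\big((l+i\mu\tan\om)^2-\tfrac14\big)g=0 .
\end{equation}
The point $\om=\pi/2$ is a regular singular point, with exponents $\pm\mu$. Let $g_l$ be the solution with $g_l\sim\cos^\mu\om$ as $\om\to\pi/2$, and set
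$$
\sD(l)=g_l(0),\qquad\sN(l)=g_l'(0),\qquad\sy(l)=\sN(l)/\sD(l).
$$
The functions $\sD$ and $\sN$ are entire and have no common zero. We need three facts about them.

First, if $l=i\lambda$ is imaginary, then $g_l$ is real and $-\sD(l)\sN(l)=\En_\lambda(g_l)$. Hence
\begin{equation}\label{real}
\sD(i\lambda)\in\R\smallsetminus\{0\},\qquad\sy(i\lambda)<0 .
\end{equation}

Second, $\de_t$ commutes with $\LH$. Put $L=l-\frac12$ and apply $\de_t$ to the harmonic function $r^Le^{im\psi}g_l$. Comparing the leading terms at $\pi/2$, we get
$$L\sin\om\,g_l+\cos\om\,(g_l'-i\mu g_l)=(L-\mu)g_{l-1}.$$
We evaluate this identity and its derivative at $\om=0$, using \eqref{ode}, and invert the resulting system:
\begin{equation}\label{rec}
(L+\mu)\begin{pmatrix}\sD(l)\\ \sN(l)\end{pmatrix}=\begin{pmatrix}-i\mu&-1\\ L^2&-i\mu\end{pmatrix}\begin{pmatrix}\sD(l-1)\\ \sN(l-1)\end{pmatrix}.
\end{equation}
In particular,
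\begin{equation}\label{ric}
\sy(l)\sy(l-1)+i\mu\big(\sy(l)-\sy(l-1)\big)+\big(l-\tfrac12\big)^2=0 .
\end{equation}

Third, there is an integral formula, of the type known for harmonic polynomials \cite{Gr}. We have
$$\LH\big(z^mg(\sigma,t)\big)=4z^m\big(\sigma g_{\sigma\sigma}+\sigma g_{tt}+(m+1)g_\sigma+img_t\big),$$
so an integration by parts shows that
$$
z^m\int_{-1}^1(t+i\sigma\tau)^{l-\mu-1/2}(1-\tau)^m(1-\tau^2)^{-1/2}\,d\tau
$$
is harmonic for $t>0$. It equals $r^Le^{im\psi}g_l$ up to a factor independent of $l$. Moving the path to $\tau=-e^{i\phi}$, $0\le\phi\le\pi$, and letting $t\downarrow0$, we find
$$
\sD(l)=C_m\int_0^\pi e^{il(\phi-\pi/2)}\cos^m(\phi/2)\,(\sin\phi)^{-1/2}\,d\phi,\qquad C_m\ne0 .
$$
Let $l=\gamma+i\lambda$. For fixed $m$, and uniformly for bounded $\gamma$, the endpoint contributions give
\begin{equation}\label{asy}
\sD(l)\sim\begin{cases}C_m^+\,e^{-i\pi l/2}\,\lambda^{-1/2}&\text{as }\lambda\to+\infty,\\ C_m^-\,e^{i\pi l/2}\,|\lambda|^{-m-1/2}&\text{as }\lambda\to-\infty,\end{cases}\qquad C_m^\pm\neq0 .
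\end{equation}
By the first row of \eqref{rec}, $\sy(l)=O(|l|)$ in both limits.

\begin{lemma}\label{Lval}
For every integer $j\ge1$ and almost every $\zeta\in\C$, the equation $\sy(l)=\zeta l^2$ has at most $Cj$ solutions in the strip $0<\re l<j$.
\end{lemma}
\begin{proof}
For almost every $\zeta\ne0$, the entire function $E=\sN-\zeta l^2\sD$ has no zero on the boundary of the strip. We apply the argument principle on $[0,j]\times[-T,T]$ and let $T\to\infty$. On the horizontal sides $E\sim-\zeta l^2\sD$, so by \eqref{asy} its argument changes by at most $\pi j/2+o(1)$ on each.

On a vertical side, iterating \eqref{rec} gives
$$
E=\frac{\sD(i\lambda)}{P(\lambda)}\,\big(A(\lambda)+B(\lambda)\sy(i\lambda)\big),
$$
where $P,A,B$ are polynomials of degree at most $2j+2$ and $P$ has no real zero. Away from its zeros, the argument of a polynomial has total variation on $\R$ at most $\pi$ times its degree. By \eqref{real}, this settles the case $A\equiv0$. Otherwise we cut $\R$ at the zeros of $A$, and at those of $\im(\bar AB)$ if this polynomial is not identically zero. The function $\bar A(A+B\sy)$ has imaginary part $\sy\,\im(\bar AB)$. So on each of the $O(j)$ intervals it stays in an open half-plane or on an open half-line. The total change of the argument of $E$ is therefore $O(j)$.
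\end{proof}

The next lemma finds a vertical line which keeps away from the zeros of $\sN$. The proof is an instance of the classical length--area method (see \cite{Ha}).

\begin{lemma}\label{Lline}
Let $K\ge1$. There is $c_K>0$ with the following property. If $\Lambda$ is large and $\mu\le K\Lambda^2$, there exists $\gamma$ such that
\begin{equation}\label{window}
\Lambda\le\gamma\le\tfrac54\Lambda,\qquad\operatorname{dist}(2\gamma,\mathbb Z)\ge\tfrac14,
\end{equation}
and $|\sy(l)|\ge c_K|l|^2\Lambda^{-2}$ for all $l=\gamma+i\lambda$ with $|\lambda|\le K\Lambda^2$.
\end{lemma}
\begin{proof}
Let $\Upsilon(l)=\Lambda^2\sy(l)/l^2$ and $\mathcal R=\{\Lambda\le\re l\le2\Lambda,\ |\im l|\le K\Lambda^2\}$, and put $c_0=1/(20K)$. If $l,l-1\in\mathcal R$, we cannot have $|\Upsilon|\le c_0$ at both points. Otherwise \eqref{ric} and $|l|\le2K\Lambda^2$ would give
$$\tfrac14|l|^2\le(4K^2c_0^2+2Kc_0)|l|^2,$$
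which is false.

For $M>0$ define the Lipschitz function $w=\min\{M,\log^+(c_0/|\Upsilon|)\}$. The area formula and Lemma \ref{Lval} give
$$
\int_{\mathcal R}|\nabla w|^2\le C\Lambda\int_{c_0e^{-M}<|\zeta|<c_0}\frac{dA(\zeta)}{|\zeta|^2}=2\pi C\Lambda M .
$$
Let $\mathcal R'=\mathcal R\cap\{\re l\le\frac54\Lambda\}$. For $l\in\mathcal R'$ one of $w(l)$, $w(l+1)$ vanishes, so $w(l)^2\le\int_0^1|\nabla w(l+\tau)|^2d\tau$. Hence $\int_{\mathcal R'}(w^2+|\nabla w|^2)\le C\Lambda M$.

The values of $\gamma$ allowed by \eqref{window} form a set of measure at least $\Lambda/10$. For one of them, the one-dimensional Sobolev inequality on the vertical segment gives $\sup w^2\le CM$. If we fix $M>C$, then $w<M$ on this segment, that is, $|\Upsilon|>c_0e^{-M}$.
\end{proof}

We can now prove the Carleman estimate.

\begin{theorem}\label{Tcarl}
There are constants $\eta,\Lambda_0,C>0$ such that, for every $\Lambda\ge\Lambda_0$ and $m\ge1$, some $\gamma$ as in \eqref{window} has the following property. Let $b$ be a real Lipschitz function and $\kappa$ a real measurable function on $\R$, with
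$$
|b|+|b'|\le\eta\Lambda^{-2},\qquad|\kappa|\le\eta .
$$
Let $G$ be a smooth solution of $\mathcal L_\mu G=0$ on $\mathcal B=\{b(s)\le\om<\pi/2\}$ such that
$$
\int_{\mathcal B}e^{2\gamma s}\big(|G_\om|^2+|\nabla_\mu G|^2+|G|^2\big)\cos\om\,d\om\,ds<\infty .
$$
Let $R(s)$ be the value of $G_\om-b'\nabla_\mu G-\kappa G$ at $(s,b(s))$. Then
$$
\|e^{\gamma s}G(s,b(s))\|_{L^2(\R)}\le C\|e^{\gamma s}R\|_{L^2(\R)} .
$$
\end{theorem}
\begin{proof}
We may assume that the right-hand side is finite. Write
$$\En(V)=\int_{\mathcal B}\big(|V_\om|^2+|\nabla_\mu V|^2+\tfrac14|V|^2\big)\cos\om .$$
The substitution $\tan\tilde\om=\tan\om-\tan b(s)$, $V=\exp(i\mu\int_0^s\tan b)\,\tilde V$ maps $\mathcal B$ onto the strip $\{0\le\tilde\om<\pi/2\}$. It turns $\nabla_\mu$ into $\de_s-i\mu\tan\tilde\om+O(|b'|)\de_{\tilde\om}$, and it changes $\de_\om$, $d\om$ and $\cos\om$ by factors close to $1$. So Lemma \ref{Lcoer} and Plancherel's theorem give
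\begin{equation}\label{coerB}
\int_\R|V(s,b(s))|^2ds+\mu\int_{\mathcal B}|V|^2\sec\om\le C\En(V).
\end{equation}
In particular, functions of finite energy can be approximated by functions vanishing near $\om=\pi/2$ and for large $|s|$. Hence Green's formula
\begin{equation}\label{weak}
\int_{\mathcal B}\Big(G_\om\bar H_\om+\nabla_\mu G\,\overline{\nabla_\mu H}+\tfrac14G\bar H\Big)\cos\om=-\int_{\om=b(s)}(\kappa G+R)\bar H\cos b\,ds
\end{equation}
holds whenever $\En(e^{-\gamma s}H)<\infty$. We fix an absolute constant $K$, large compared with the constants in Lemma \ref{Lcoer} and \eqref{coerB}.

\smallskip
\emph{Case 1: $\mu\ge K\Lambda^2$.} Take any $\gamma$ as in \eqref{window}, and let $V=e^{\gamma s}G$ and $H=e^{\gamma s}V$. The real part of the left side of \eqref{weak} is $\En(V)-\gamma^2\int|V|^2\cos\om$, which is at least $\frac12\En(V)$ by \eqref{coerB}. The trace bound in \eqref{coerB} then gives the claim for small $\eta$.

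\smallskip
\emph{Case 2: $\mu<K\Lambda^2$.} Take $\gamma$ from Lemma \ref{Lline}, and let $d=\Lambda^{-2}$. We flatten the boundary inside a layer of thickness $d$, by setting
$$
V(s,\om)=e^{\gamma s}\,G\big(s,\ \om+b(s)(1-\om/d)^+\big),\qquad0\le\om<\pi/2 .
$$
We have $|b|/d+|b'|\le2\eta$ and $\mu d\le K$. So this change of variables turns the left side of \eqref{weak} into the same form on the strip, plus an error. The error is an integral over $\{0<\om<d\}$ of a sesquilinear expression in the two functions and their first derivatives, with coefficients $O(\eta)$.

Take the Fourier transform in $s$, with $\de_s\mapsto-i\lambda$. Put $l=\gamma+i\lambda$ and
$$
\|g\|_l^2=\int_0^d\big(|g'|^2+|l|^2|g|^2\big)d\om+|g(0)|^2,\qquad\|V\|_*^2=\int_\R\|\hat V(\lambda,\cdot)\|_l^2\,d\lambda<\infty .
$$
For almost every $\lambda$, and every $W$ with $\En_\lambda(W)<\infty$, we obtain
\begin{multline}\label{weakode}
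\int_0^{\pi/2}\Big(\hat V'W'+\big(\tfrac14-(l+i\mu\tan\om)^2\big)\hat VW\Big)\cos\om\,d\om\\
=\int_0^d\big(E_1W'+|l|E_0W\big)d\om+S\,W(0).
\end{multline}
Here $E_0,E_1$ come from the error, and $S$ is the transform of $-(\kappa V(s,0)+e^{\gamma s}R)\cos b$. Thus $M(\lambda)=\|E_0\|_{L^2(0,d)}+\|E_1\|_{L^2(0,d)}+|S|$ satisfies
$$
\|M\|_{L^2(\R)}\le C\eta\|V\|_*+C\|e^{\gamma s}R\|_{L^2(\R)} .
$$
For small $\eta$, it is therefore enough to prove that
\begin{equation}\label{goal}
\|\hat V(\lambda,\cdot)\|_l\le CM(\lambda).
\end{equation}

If $|\lambda|>K\Lambda^2$, we take $W=\overline{\hat V}$. By Lemma \ref{Lcoer}, the real part of the left side of \eqref{weakode} is at least $\frac12\En_\lambda(\hat V)$. This controls $\|\hat V\|_l^2$, because $\mu\tan\om\le2K$ on $[0,d]$. So \eqref{goal} holds.

If $|\lambda|\le K\Lambda^2$, then $\Lambda\le|l|\le2K\Lambda^2$, and in particular $|l|d\le2K$. We take $W=g_l/\sN(l)$. Then $W'(0)=1$, and $|W(0)|\le C\Lambda^2|l|^{-2}$ by Lemma \ref{Lline}. Gronwall's inequality for \eqref{ode} gives $|W'|+|l||W|\le C\Lambda^2/|l|$ on $[0,d]$, and hence $\|W\|_l\le C\Lambda/|l|$. The left side of \eqref{weakode} equals $-\hat V(0)$, so
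$$
|l||\hat V(0)|\le C\Lambda M .
$$
On $[0,d]$, identity \eqref{weakode} says that $P=\hat V'\cos\om-E_1$ satisfies $P(0)=-S$ and $|P'|\le C|l|^2|\hat V|+|l||E_0|$. Gronwall's inequality now yields
$$
\sup_{[0,d]}\big(|P|+|l||\hat V|\big)\le C\big(|S|+|l||\hat V(0)|+|l|\sqrt d\,M\big)\le C\Lambda M .
$$
Since $\Lambda\sqrt d=1$ and $|l|\ge\Lambda$, this proves \eqref{goal}.
\end{proof}

\section{Unique continuation from a characteristic point}\label{sec5}

Let $u$ solve \eqref{overdet} for some $\a>0$, and let $\xi_0\in\de\O\cap\Ax$. For now $n$ is arbitrary. We translate $\xi_0$ to the origin and, if necessary, apply the automorphism $(z,t)\mapsto(\bar z,-t)$. By Lemma \ref{Lchar} the domain is locally $\{t>\varphi(x)\}$, with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. Setting $f=\Theta u$, we have near the origin
\begin{equation}\label{local}
\LH f=0\ \text{ for }t>\varphi,\qquad u=0,\ \ |D_Hu|^2=\sigma\mathcal F\ \text{ for }t=\varphi,\qquad u_t(0)\ne0,
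\end{equation}
where $\mathcal F$ is a smooth function of $(\sigma,t)$.

Let $\bn=D_H(t-\varphi)=2Jx-\nabla\varphi$, so that $D_Hu=u_t\bn$ on the boundary. We apply the tangent field $\Theta-(f/u_t)\de_t$ to $|D_Hu|^2-\sigma\mathcal F$. Since $\Theta|D_Hu|^2=2\la D_Hu,D_Hf\ra$, we get
\begin{equation}\label{robin}
\la\bn,D_Hf\ra=kf\ \text{ for }t=\varphi,\qquad k(x)=\frac{2\la D_Hu,D_Hu_t\ra-\sigma\mathcal F_t}{2u_t^2}\bigg|_{t=\varphi(x)} .
\end{equation}
Note that $k(0)=0$. We call a function \emph{flat} if its Taylor series at the origin vanishes.

\begin{lemma}\label{Lflat}
If $\nabla^2\varphi(0)=0$, then $f$ is flat. If $n=1$, this hypothesis always holds, and $\varphi=a\sigma^2+O(\sigma^4)$ for some $a\in\R$.
\end{lemma}
\begin{proof}
Suppose that $f$ is not flat, and let $P\ne0$ be the homogeneous part of lowest degree of its Taylor series. Then $\LH P=0$. Since $\varphi=O(|x|^3)$ and $k(0)=0$, the terms of lowest order in \eqref{robin} give
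$$
\la Jx,D_HP\ra=\Theta P+2\sigma P_t=0\qquad\text{on }\{t=0\}.
$$
Expand $P$ as a sum of terms $\mathcal Y(x)g(\sigma,t)$, where $\mathcal Y$ runs over a basis of the homogeneous $\Delta_x$-harmonic polynomials consisting of eigenfunctions, $\Theta\mathcal Y=im\mathcal Y$. Both conditions hold term by term. With $\nu=n+\deg\mathcal Y$, they read
$$
\sigma(g_{\sigma\sigma}+g_{tt})+\nu g_\sigma+img_t=0,\qquad(img+2\sigma g_t)|_{t=0}=0 .
$$
The polynomial $P$ is real and lies in the range of $\Theta$, so some term with $m>0$ is nonzero. For this term write $g=\sum_{p=0}^jc_p\,i^p\sigma^{j-p}t^p$, and put $c_{j+1}=0$. The equation gives
$$
(j-p)(j-p-1+\nu)\,c_p=(p+2)(p+1)\,c_{p+2}+m(p+1)\,c_{p+1},\qquad0\le p<j .
$$
So $c_0,\dots,c_j$ are positive multiples of $c_j\ne0$. The boundary condition is $mc_0+2c_1=0$, a contradiction.

Now let $n=1$ and $A=\nabla^2\varphi(0)$. From $\LH u(0)=0$ we get $\operatorname{tr}A=0$. Hence $A^2$ is scalar, and $JA$ is symmetric and trace-free. By \eqref{local}, $|2Jx-Ax|^2$ is a multiple of $|x|^2$. The same is then true of $\la JAx,x\ra$, which forces $A=0$.

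Thus $f$ is flat, and the Taylor series of $u$ is a formal series $W(\sigma,t)$. By the equation in \eqref{overdet}, the series $\sigma(W_{\sigma\sigma}+W_{tt})+W_\sigma$ is odd in $\sigma$. If $\sigma^pw(t)$ were the first nonzero term of $W$ with $p$ odd, the coefficient of the even power $\sigma^{p-1}$ in that series would be $p^2w\ne0$. So $W$ is even in $\sigma$, and so is the Taylor series of $\varphi$.
\end{proof}

From now on $n=1$. We remove the term $a\sigma^2$ by a conformal map of $\H^1$ (compare \cite{Ko}). With $\zeta=t+i\sigma$ and $q=1-a\zeta$, let
$$
\Psi(z,t)=\big(z/\bar q,\ \re(\zeta/q)\big).
$$
This is a diffeomorphism near the origin, and it commutes with the rotations. It acts by $\zeta\mapsto\zeta/q$ and $\theta\mapsto\theta+\arg q$. Hence it preserves the hyperbolic metric $|d\zeta|^2/\sigma^2$ and the form $d\theta-dt/(2\sigma)$, and so it preserves $\sigma^2(\de_\sigma^2+Y^2)$ and $\sigma|D_H\cdot|^2$. By \eqref{cyl},
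$$\sigma^{3/2}\LH f=\big(4\sigma^2(\de_\sigma^2+Y^2)+1\big)(\sigma^{1/2}f).$$
Since $\sigma\circ\Psi=\sigma/|q|^2$, the function $(|q|u)\circ\Psi^{-1}$ again satisfies \eqref{local}, with new $\varphi$ and $\mathcal F$, and its $\Theta$-derivative is flat. On the boundary, $\re(\zeta/q)=t-a\sigma^2+O(\sigma^4)=O(\sigma^4)$. We keep the old names for the new objects. Then \eqref{local} and \eqref{robin} hold, $f$ is flat, and
\begin{equation}\label{normal}
\varphi=O(\sigma^4),\qquad k=O(\sigma).
\end{equation}
The bound on $k$ holds because the flatness of $f$ gives $D_Hu(0)=D_Hu_t(0)=0$.

We work in a neighborhood of the origin where $|f|\le1$, and we set
$$
f_\de(x)=f(x,\varphi(x)),\qquad e(\sigma)=\max_{|x|^2=\sigma}\ \sum_{j=0}^2|D^jf|(x,\varphi(x)).
$$
The next lemma uses the nonlinear origin of $f$: the boundary is as close to being symmetric as $f$ is small. As a result the Fourier modes decouple, up to a quadratic error.

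\begin{lemma}\label{Lsym}
Let $\bar\varphi(\sigma)=\max_{|x|^2=\sigma}\varphi(x)$ and $\Sigma=\{t=\bar\varphi(\sigma)\}$. Near the origin $\Sigma$ is given by $\om=b(s)$, where $b$ is Lipschitz and $|b|+|b'|\le Cr^3$. There is a real function $\kappa(s)=O(r)$ such that, almost everywhere on $\Sigma$,
$$
|f-f_\de|+\big|(\de_\om-b'X-\kappa)(r^{1/2}f)\big|\le Ce(\sigma)^2 .
$$
\end{lemma}
\begin{proof}
By \eqref{normal}, $\bar\varphi$ is Lipschitz and $|\bar\varphi'|\le C\sigma^3$. This gives the bound on $b$. We have $\Theta\varphi=-f_\de/u_t$, and by \eqref{robin} $\Theta k$ is a linear combination, with bounded coefficients, of derivatives of $f$ of order at most two. Hence
$$
|\Theta\varphi|+|\nabla\Theta\varphi|+|\Theta k|\le Ce(\sigma).
$$
If $\bar\varphi$ is differentiable at $\sigma$ and the maximum is attained at $x^*$, then $\nabla\varphi(x^*)=2\bar\varphi'(\sigma)x^*$. Let $\bar k(\sigma)$ be the mean of $k$ on the circle $|x|^2=\sigma$. Integrating along this circle, we get
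$$
|\varphi-\bar\varphi|+|\nabla\varphi-2\bar\varphi'x|+|k-\bar k|\le Ce(\sigma).
$$
By Taylor's formula, $f$ and $Df$ change by at most $Ce^2$ between $(x,\varphi)$ and $(x,\bar\varphi)$. So \eqref{robin} gives
$$\big|\la D_H(t-\bar\varphi),D_Hf\ra-\bar kf\big|\le Ce^2\qquad\text{on }\Sigma .$$
By \eqref{polar}, the scalar product equals $\ell(s)(f_\om-b'Xf)$, where $\ell(s)\to4$ as $s\to\infty$. The claim follows with $\kappa=\bar k/\ell+b'/2$.
\end{proof}

\begin{lemma}\label{Ldecay}
There is $C>0$ such that $e(\sigma)\le C\exp(-\sigma^{-3/2}/C)$ for small $\sigma$.
\end{lemma}
\begin{proof}
For $\varepsilon>0$ and $\beta\ge1$, consider the statement
\begin{equation}\label{Hb}
|f_\de(x)|\le(\sigma/\varrho)^\beta\ \text{ in our neighborhood},\qquad\text{where }\varrho=\varepsilon\beta^{-2/3}.
\end{equation}
It is trivial where $\sigma\ge\varrho$. We will find $\varepsilon_0$ and $\beta_0$ such that, for $\varepsilon\le\varepsilon_0$ and $\beta\ge\beta_0$, statement \eqref{Hb} for $\beta$ implies \eqref{Hb} for $1.3\beta$, with the same $\varepsilon$. We write $A\lesssim B$ for $A\le C\beta^CB$, with $C$ independent of $\varepsilon$, $\beta$ and $m$.

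We use two elementary facts, valid for each $\delta\in(0,1)$. Since $f_\de$ is smooth, interpolation on a small disc $\mathcal D$ of radius $\ell$ gives
\begin{equation}\label{interp}
\|f_\de\|_{C^2(\mathcal D)}\le C_\delta\,\ell^{-3}\|f_\de\|_{L^2(\mathcal D)}^{1-\delta}.
\end{equation}
Also, if a fixed function $A\ge0$ is $O(\sigma^j)$ for every $j$, then writing $A=A^{1-\delta}A^\delta$ shows that
\begin{equation}\label{absorb}
A\le\sigma^{-p}B\quad\Longrightarrow\quad A\le C_{\delta,p}\,B^{1-\delta}.
\end{equation}

\emph{Step 1: derivatives.} Assume \eqref{Hb}. In the coordinates $(x,t-\varphi)$ we have $X_j=\de_{x_j}+\bn_j\de_t$, with $|\bn|^2\ge\sigma$. So on the boundary we can solve \eqref{robin} for $f_t$, and then $\LH f=0$ for $f_{tt}$. This gives
$$e(\sigma)\le C\sigma^{-C}\max_{|x|^2=\sigma}\sum_{j\le2}|\nabla^jf_\de(x)|.$$
On the disc with center $x$ and radius $|x|/\beta$ we have $|f_\de|\le C(|x|^2/\varrho)^\beta$. From \eqref{interp} and \eqref{absorb} we deduce
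\begin{equation}\label{eb}
e(\sigma)\lesssim\min\{1,\sigma/\varrho\}^{0.95\beta}.
\end{equation}

\emph{Step 2: localization.} Let $\Lambda=1.4\beta$ and $r_0=c_1\beta^{-2/3}$. By Lemma \ref{Lsym}, if the constant $c_1$ is small, then $b$ and $\kappa$ satisfy the hypotheses of Theorem \ref{Tcarl} for $r\le r_0$. For $r>r_0$ we redefine $b$ to be constant and $\kappa$ to be zero. Fix $m\ge1$, and let $\gamma\in[1.4\beta,1.75\beta]$ be given by Theorem \ref{Tcarl}.

Let $\chi$ be a fixed smooth function of $r/r_0$, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge r_0$. Fix a smooth extension of $f$ across the boundary, and put
$$E=2\la D_H\chi,D_Hf\ra+f\LH\chi .$$
Then $|E|\le C/r_0$, and $E$ is supported in $\{r_0/2\le r\le r_0\}$. Let $w$ be the solution of $\LH w=E$ in $\H^1$ given by convolution with the fundamental solution. By scaling, $|w|+\rho|D_Hw|\le C$ in $\H^1$. After rescaling to $r_0=1$, the explicit kernel shows that $w$ has a uniformly bounded holomorphic extension to a fixed complex neighborhood of the origin. So near the origin $w=\sum_jP_j$, where $P_j$ is a harmonic polynomial, homogeneous of degree $j$, and
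$$
|P_j|+\rho|D_HP_j|\le C\,2^{-j}(r/r_1)^{j/2},\qquad r_1=r_0/C_1,
$$
with an absolute constant $C_1\ge4$. The series represents $w$ for $r\le r_1$. Set $\tilde w=w-\sum_{j+1<2\gamma}P_j$. We estimate the tail of the series for $r\le r_1$, and $w$ and the finite sum separately for $r\ge r_1$. By \eqref{window} this gives
\begin{equation}\label{wt}
r^{1/2-\gamma}\big(|\tilde w|+\rho|D_H\tilde w|\big)\le Cr_1^{-\gamma}\min\{r/r_1,r_1/r\}^{1/8}.
\end{equation}
We choose $\varepsilon_0=c_1/C_1$, so that $\varrho\le r_1$.

\emph{Step 3: the Carleman estimate.} The function $\chi f-\tilde w$ is harmonic in $\{\om>b(s)\}$. Let $G$ be the coefficient of $e^{im\psi}$ in $r^{1/2}(\chi f-\tilde w)$. It solves $\mathcal L_\mu G=0$. Its weighted energy is finite, by \eqref{polar}, \eqref{wt} and the flatness of $f$. By Lemma \ref{Lsym}, its boundary residual satisfies
$$
|R|\le C\chi e^2+C\,\mathbf 1_{\{r_0/2\le r\le r_0\}}+Cr^{1/2}\big(|\tilde w|+\rho|D_H\tilde w|\big),
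$$
with the last term maximized over $\psi$. Since $\gamma\le1.75\beta$, estimates \eqref{eb} and \eqref{wt} give $\|e^{\gamma s}R\|_{L^2}\lesssim\varrho^{-\gamma}$.

Let $f_m(\sigma)$ be the $m$-th Fourier coefficient of $f$ on the circles of $\Sigma$. On $\Sigma\cap\{r\le r_0\}$ we have $r=\sigma(1+O(\sigma^6))$, and hence $(r/\sigma)^\beta\le C$. Theorem \ref{Tcarl} and \eqref{wt} now give $\int_0^\varrho|f_m|^2(\sigma/\varrho)^{-2\gamma}d\sigma\lesssim1$. Therefore, for $\sigma_1\le\varrho$,
\begin{equation}\label{modes}
\int_0^{\sigma_1}|f_m|^2d\sigma\lesssim A^2,\qquad A=(\sigma_1/\varrho)^{1.4\beta}.
\end{equation}
This also holds for $m<0$ because $f$ is real, and for $m=0$ because $f=\Theta u$ has zero mean on circles.

\emph{Step 4: summation.} By Lemma \ref{Lsym} and \eqref{eb}, the Fourier coefficients of $f_\de$ also satisfy \eqref{modes}. We use this bound for $|m|\le M$, and the smoothness of $f_\de$ for $|m|>M$. This gives
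$$\|f_\de\|^2_{L^2(|x|^2\le\sigma_1)}\lesssim MA^2+M^{-100}.$$
Choose $M=A^{-0.02}$, and apply \eqref{interp} and \eqref{absorb} with $\delta=0.01$. For $|x|^2=\sigma_1$ we obtain $|f_\de(x)|\lesssim A^{0.97}$, and so
$$
|f_\de(x)|\le C\beta^C(\sigma/\varrho)^{1.3\beta}\qquad\text{for }\sigma\le\varrho .
$$
Replacing $\beta$ by $1.3\beta$ divides $\varrho$ by $1.3^{2/3}$. For $\beta\ge\beta_0$ this absorbs the factor $C\beta^C$, and the implication is proved.

\smallskip
Since $f$ is flat, \eqref{Hb} holds for $\beta_0$ and some $\varepsilon\le\varepsilon_0$. Hence \eqref{eb} holds for every $\beta=1.3^j\beta_0$. Given a small $\sigma$, we choose $j$ so that $\frac14\le\sigma/\varrho\le\frac12$. Then $\beta$ is comparable to $\sigma^{-3/2}$, and the lemma follows.
\end{proof}

\begin{lemma}\label{Lzero}
The function $f$ vanishes on a nonempty open subset of $\{t>\varphi\}$.
\end{lemma}
\begin{proof}
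We apply Green's representation formula to $f$ times a fixed cutoff with small support. Near the origin, in $\{t>\varphi\}$, it expresses $f$ as a sum of two terms. The first is real-analytic in a full neighborhood of the origin. The second is an integral over boundary points $(x',t')$ of the kernel
$$
\big(|x-x'|^4+(t-t'-2\la Jx',x\ra)^2\big)^{-1/2}
$$
and of its first derivatives in $(x',t')$, against densities bounded by $Ce(\sigma')$, where $\sigma'=|x'|^2$. We may assume that $|t'|\le\sigma'/10$ at these points.

Fix a multi-index $I$, and let $\Phi(\tau)=\de_x^If(0,\tau)$ for small $\tau>0$. At $x=0$, the differentiated kernels are finite sums of polynomials times
$$(\tau-t'-i\sigma')^{-j-1/2}(\tau-t'+i\sigma')^{-j-1/2}.$$
The points $t'\pm i\sigma'$ have distance at least $\sigma'/C$ from the sector $\mathcal S=\{|\arg\tau|<3\pi/8,\ 0<|\tau|<\tau_0\}$. So $\Phi$ extends holomorphically to $\mathcal S$ if $\tau_0$ is small. By Lemma \ref{Ldecay}, for $p\ge1$,
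$$
\sup_{\mathcal S}\frac{|\Phi^{(p)}|}{p!}\le C^p\Big(1+\sup_{\sigma'}(\sigma')^{-p-C}e(\sigma')\Big)\le(C'p^{2/3})^p .
$$
All derivatives of $\Phi$ tend to zero at the vertex, since they are bounded in $\mathcal S$ and $f$ is flat. Taylor's formula gives $|\Phi(\tau)|\le(C'p^{2/3}|\tau|)^p$ for every $p$. Hence
$$
|\Phi(\tau)|\le C\exp(-|\tau|^{-3/2}/C)\qquad\text{in }\mathcal S .
$$
The function $\zeta\mapsto\Phi(\tau_0(2+\zeta)^{-0.7})$ is thus bounded and holomorphic on $\{\re\zeta\ge0\}$, with modulus at most $C\exp(-|\zeta|^{1.05}/C)$. For a nonzero bounded holomorphic function on a half-plane, the logarithm of the modulus is integrable on the boundary against the Poisson kernel. So $\Phi\equiv0$.

As $I$ is arbitrary, and $f$ is analytic in $\{t>\varphi\}$, all derivatives of $f$ vanish at the points $(0,\tau)$ of our neighborhood. By analyticity again, $f$ vanishes near them.
\end{proof}

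\section{Main results}\label{sec6}

\begin{proof}[Proof of Theorem \ref{T2}]
Write $a\cdot\Pi(x)=\la Sx,x\ra$. The symmetric matrix $S$ commutes with $J$, is trace-free, and satisfies $S^2=|a|^2I$. In particular $\la Sx,Jx\ra=0$. We find
$$
\LH u_a=(Q+2)|x|^2,\qquad D_Hu_a=|x|^2x-Sx+tJx,\qquad|D_Hu_a|^2=|x|^2(4u_a+c^2).
$$
So \eqref{overdet} holds with $\a=4$. At a zero of $u_a$ off the axis we have $D_Hu_a\ne0$. At a zero on the axis we have $t^2=c^2-|a|^2$, so $\de_tu_a\ne0$ if $|a|<c$, and there is no such zero if $|a|>c$. Hence $\O_a$ is smooth, and its position relative to $\Ax$ and its characteristic points are as stated.

Let $\ell=(\sigma^2-|\Pi|^2)^{1/2}$. The map $(x,t)\mapsto(\Pi,\ell,t)$ is proper, its fibers are $U(n/2)$-orbits, and its image is convex. The set $\O_a$ is the preimage of the ball $|\Pi-a|^2+\ell^2+t^2<c^2$. It is therefore bounded and connected, for every $a$.

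The characteristic points of a gauge sphere are its two poles. If $\O_a$ were a gauge ball, Lemma \ref{Lchar} would place its center on $\Ax$. Then $u_a$ would be cylindrically symmetric, which forces $a=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
We apply Lemma \ref{LP} and use $v\equiv c^2$ to fix the additive constant. If $\a<4$, we get $u=(\rho^\a-c^2)/\a$. If $\a=4$, after a translation along $\Ax$ we get $u=(\rho^4-c^2)/4$ in the cylindrical case and $u=u_a$ in the diagonal case. In each case the explicit function is negative exactly on a connected set, and $\O$ is open and closed in that set. So the two sets coincide. Finally, if $|a|=c$ then $Du_a$ vanishes at the boundary point $0$, against Lemma \ref{Lchar}.
\end{proof}

Theorem \ref{T1} follows from Theorem \ref{T3} and the next result, which holds for every $\a>0$.

\begin{theorem}\label{Tsym}
Fix $n=1$ and $\a,c>0$. If $u$ solves \eqref{overdet} in $\O$ and $\overline\O$ meets $\Ax$, then $\O$ and $u$ are cylindrically symmetric.
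\end{theorem}
\begin{proof}
Since $\O$ is bounded, $\de\O$ meets $\Ax$. By Lemma \ref{Lzero}, after undoing the map $\Psi$, the harmonic function $\Theta u=\Theta h$ vanishes on an open subset of $\O$. By analyticity it vanishes in all of $\O$. So $u$ is constant along a circle $\{(e^{i\theta}z,t)\}$ as long as the circle stays in $\O$. As $u<0$ in $\O$ and $u=0$ on $\de\O$, a circle which meets $\O$ never leaves it.
\end{proof}

In $\H^2$ we have no substitute for Lemma \ref{Ldecay}, but analyticity makes it unnecessary.

\begin{corollary}
Fix $n=2$, $\a\in(0,4]$ and $c>0$, and let $u$ solve \eqref{overdet} in $\O$. Suppose that at some $\xi_0\in\de\O\cap\Ax$ the domain has interior and exterior tangent gauge balls, and that $u$ extends real-analytically to a neighborhood of $\xi_0$. Then $\O$ is a gauge ball of radius $c^{2/\a}$.
\end{corollary}
\begin{proof}
The point $\xi_0$ is characteristic, so it is a pole of both tangent balls. Hence $\varphi=O(|x|^4)$. By Lemma \ref{Lflat} and analyticity, $\Theta u\equiv0$. As in the proof of Theorem \ref{Tsym}, $\O$ is invariant under $z\mapsto e^{i\theta}z$, so Theorem \ref{T3} applies. If $\a=4$, the condition $\nabla^2\varphi(0)=0$ forces $a=0$ in \eqref{ua}.
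\end{proof}

\begin{thebibliography}{99}

\bibitem{AK} V. Arya, D. Kumar, \emph{Carleman estimates for sub-Laplacians on Carnot groups}, arXiv:2205.02059.

\bibitem{Ba} H. Bahouri, \emph{Non prolongement unique des solutions d'op\'erateurs ``somme de carr\'es''}, Ann. Inst. Fourier 36 (1986), 137--155.

\bibitem{BLU} A. Bonfiglioli, E. Lanconelli, F. Uguzzoni, \emph{Stratified Lie groups and potential theory for their sub-Laplacians}, Springer, 2007.

\bibitem{DGGSV} F. Dragoni, N. Garofalo, G. Giovannardi, P. Salani, D. Vassilev, \emph{Exterior $p$-capacitary rigidity on groups of Heisenberg type}, arXiv:2611.31493.

\bibitem{Fo} G.B. Folland, \emph{A fundamental solution for a subelliptic operator}, Bull. Amer. Math. Soc. 79 (1973), 373--376.

\bibitem{GL} N. Garofalo, E. Lanconelli, \emph{Frequency functions on the Heisenberg group, the uncertainty principle and unique continuation}, Ann. Inst. Fourier 40 (1990), 313--356.

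\bibitem{GV} N. Garofalo, D. Vassilev, \emph{Overdetermined problems in groups of Heisenberg type: conjectures and partial results}, arXiv:2309.12567.

\bibitem{Gr} P.C. Greiner, \emph{Spherical harmonics on the Heisenberg group}, Canad. Math. Bull. 23 (1980), 383--396.

\bibitem{GMT} C. Guidi, V. Martino, G. Tralli, \emph{A characterization of gauge balls in $\Hn$ by horizontal curvature}, arXiv:2207.02181.

\bibitem{Ha} W.K. Hayman, \emph{Multivalent functions}, 2nd ed., Cambridge University Press, 1994.

\bibitem{Ko} A. Kor\'anyi, \emph{Kelvin transforms and harmonic polynomials on the Heisenberg group}, J. Funct. Anal. 49 (1982), 177--185.

\bibitem{MT} V. Martino, G. Tralli, \emph{Overdetermined problems for gauge balls in the Heisenberg group}, arXiv:2310.10389.

\bibitem{Se} J. Serrin, \emph{A symmetry problem in potential theory}, Arch. Rational Mech. Anal. 43 (1971), 304--318.

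\bibitem{Tr} G. Tralli, \emph{Symmetry problems for gauge balls in the Heisenberg group}, Bruno Pini Math. Anal. Semin. 15 (2024), 79--97.

\bibitem{We} H.F. Weinberger, \emph{Remark on the preceding paper of Serrin}, Arch. Rational Mech. Anal. 43 (1971), 319--320.

\end{thebibliography}

\end{document}
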